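# Multifractal spectra of jump diffusions without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang computed the multifractal spectrum of a class of one-dimensional jump diffusions whose diffusion coefficient is uniformly elliptic or identically zero. We extend the elliptic theorem to Itô semimartingales in any dimension, with merely measurable characteristics. For Lipschitz jump diffusions we find the Hölder exponent at every time, with no ellipticity and no further smoothness. We then show that zeros of the diffusion coefficient create a new branch of the spectrum. For stable-like jumps of index $\beta>1$ on the line and a zero set of dimension $k$, this branch is $\beta h-(1-k)/\beta$.

## 1. Setting and known results

Let $X$ be an Itô semimartingale in $\mathbb R^d$, on a filtered space satisfying the usual conditions:
$$X_t=X_0+\int_0^tb_s\,ds+M_t+\int_0^t\!\!\int_{|y|\le1}y\,\tilde\mu(ds,dy)+\sum_{s\le t}\Delta_s1_{\{|\Delta_s|>1\}}.\tag{1.1}$$
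Here $M=\int\sigma_s\,dW_s$, $\Delta_s=X_s-X_{s-}$, and $\tilde\mu$ is the jump measure minus its compensator $\nu_s(dy)\,ds$. The processes $b,\sigma,\nu$ are predictable. We assume throughout that $|b_t|+|\sigma_t|+\int(1\wedge|y|^2)\,\nu_t(dy)$ is locally bounded.

The Hölder exponent $H_f(t)$ is the supremum of the $h$ such that $f(s)=p(s)+O(|s-t|^h)$ for some polynomial $p$. Write $H=H_X$, so $H=0$ at jump times. For open $A\subset(0,\infty)$ and $t>0$, put
$$D(A,h)=\dim\{s\in A:H(s)=h\},\qquad D(t,h)=\lim_{r\to0}D\big((t-r,t+r),h\big).$$
Here $\dim$ is Hausdorff dimension, with $\dim\emptyset=-\infty$. For $h>0$, $D(A,h)$ is the supremum of $D(t,h)$ over the continuity times $t\in A$.

**Previous work.** Jaffard [7] computed $D$ for Lévy processes; see also [1, 5]. Barral, Fournier, Jaffard and Seuret [3] treated an increasing Markov process. Yang [13] considered the scalar equation
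$$dX=\sigma(X)\,dW+b(X)\,dt+\int_{|z|\le1}G(X_-,z)\,\tilde N(dt,dz)+\int_{|z|>1}F(X_-,z)\,N(dt,dz),$$
where $N$ is a Poisson measure of intensity $dt\,dz/z^2$. His hypotheses are as follows.

- (H1), (H2): linear growth and local Lipschitz conditions.
- (H3): either $\inf|\sigma|>0$ or $\sigma\equiv0$.
- (H4): $G$ is odd in $z$. The ratio $\log|G(x,z)|/\log|z|$ is locally Lipschitz in $x$, uniformly in $z$. It tends to $1/\beta(x)$ as $z\to0$, with a uniform one-sided bound, and $\beta$ ranges in a compact subset of $(0,2)$.

In [13] the limit in (H4) is written as a lower limit. We read it as a limit, because changing $G$ on a null set of $z$ can change the lower limit without changing $X$.

Yang's main theorem says that if $\inf|\sigma|>0$, then almost surely, for all $t$,
$$D(t,h)=\begin{cases}h\max\{\beta(X_{t-}),\beta(X_t)\},&h<1/2,\\ 1,&h=1/2,\\ -\infty,&h>1/2.\end{cases}\tag{1.2}$$
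For $\sigma\equiv0$ he obtains $D(t,h)=\beta(X_t)h$ at continuity times, for $h<1/\beta(X_t)$. This needs a further hypothesis (H5): either $b\in C^2$ and $\beta\ge1/2$, or the drift is $C^k$ for an integer $k\ge\sup1/\beta$.

Section 1.4 of [13] reports multidimensional variants from Yang's thesis. It leaves open the case of degenerate coefficients and variable jump rates. Lőrinczi and Yang [9] treat ground state transforms of Lévy processes, which have constant diffusion matrix and constant index. Xu [12] treats Boltzmann processes. Balança and Herbin [2] study the regularity of degenerate diffusions without jumps. I know of no earlier result on the spectrum of general Itô semimartingales, or on the spectrum created by zeros of a non-trivial $\sigma$ in the presence of jumps.

## 2. New results

Define the jump exponent
$$J(t)=\liminf_{s\to t,\ s\ne t}\frac{\log|\Delta_s|}{\log|s-t|}\in[0,\infty].$$
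Its one-sided versions are $J^+$ (for $s>t$) and $J^-$ (for $s<t$). Put
$$Q_t(r)=\int_{t-r}^{t+r}|\sigma_s|^2ds,\qquad g_\gamma(t)=\int_{|y|\le1}|y|^\gamma\,\nu_t(dy),\qquad\beta_t=\inf\{\gamma>0:g_\gamma(t)<\infty\}.$$
There are two natural Blumenthal–Getoor indices on an open set $A$:
$$\underline\beta(A)=\operatorname*{ess\,sup}_{t\in A}\beta_t,\qquad\overline\beta(A)=\inf\{\gamma>0:g_\gamma\in L^1_{\rm loc}(A)\}.$$

**Theorem 1 (Itô semimartingales).** Almost surely, the following hold.

(a) $H(t)\wedge\frac12=J(t)\wedge\frac12$ at every continuity time $t>0$.

(b) $H(t)\le\frac12$ whenever $\limsup_{r\to0}Q_t(r)/r>0$. Moreover $D(A,\frac12)=1$ whenever $\int_A|\sigma_s|^2ds>0$.

(c) For every open $A$ with $\underline\beta(A)>0$ and every $h\in[0,\frac12)$,
$$h\,\underline\beta(A)\le D(A,h)\le h\,\overline\beta(A).$$

The two indices agree if, for each $\varepsilon>0$, we have $\nu_t(|y|>r)\le r^{-\beta_t-\varepsilon}$ for small $r$, locally uniformly in $t$. This is the analogue of the one-sided bound in (H4). Thus Yang's formula, with slope $\operatorname{ess\,sup}\beta_t$, needs no Markov property, symmetry or continuity, and it holds in every dimension.

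Now consider jump diffusions, under the following assumptions.

**(A)** $(b_t,\sigma_t,\nu_t)=(b(X_{t-}),\sigma(X_{t-}),\nu(X_{t-},\cdot))$ with Borel coefficients. The functions $b$ and $\int(1\wedge|y|^2)\,\nu(\cdot,dy)$ are locally bounded, and $\sigma$ is locally Lipschitz.

**(B)** There is a function $\beta:\mathbb R^d\to(0,2]$ with the following property. For every $x$ and $\varepsilon>0$, some neighbourhood $V$ of $x$ satisfies
$$\sup_V\nu(\cdot,|y|>r)\le r^{-\beta(x)-\varepsilon}\ \text{ for all small }r,$$
$$\inf_V\nu(\cdot,|y|>r)\ge r^{-\beta(x)+\varepsilon}\ \text{ along a sequence }r\to0.$$
Then $\beta$ is continuous and $\beta_t=\beta(X_{t-})$.

**(C)** The drift $b^0(x)=b(x)-\int_{|y|\le1}y\,\nu(x,dy)$ is locally Lipschitz on $\{\beta<1\}$.

Yang's (H1), (H2) and (H4) imply (A)–(C). In his setting $b^0$ is his $b$, because $G$ is odd.

If $\beta(x)<1$, let $\varphi^x$ solve $\dot\varphi=b^0(\varphi)$, $\varphi(0)=x$, near time $0$. If $\beta(x)\ge1$, let $\varphi^x\equiv x$. Define the deterministic function $\kappa=\kappa_1\wedge\kappa_2$ by
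$$\kappa_1(x)=H_{\varphi^x}(0),\qquad\kappa_2(x)=\sup\Big\{h:\int_{-r}^r|\sigma(\varphi^x(s))|^2ds=O(r^{2h})\Big\}.$$
Thus $\kappa(x)=\frac12$ if $\sigma(x)\neq0$. If $\sigma(x)=0$ then $\kappa(x)\ge\frac32$, and $\kappa(x)=\infty$ if also $\beta(x)\ge1$.

**Theorem 2 (without (H3) and (H5)).** Assume (A)–(C). Almost surely, the following hold.

(i) At every continuity time $t>0$, we have $J(t)\le1/\beta(X_t)$ and
$$H(t)=J(t)\wedge\kappa(X_t).$$

(ii) For every $t>0$, the first line of (1.2) holds. The second line holds unless $\sigma(X_s)=0$ for all $s$ near $t$. The third holds if $\sigma(X_{t-})$ and $\sigma(X_t)$ are both non-zero.

(iii) Let $t>0$ be a continuity time, $x=X_t$, and $\kappa_*=\lim_{\delta\to0}\inf_{B(x,\delta)}\kappa$. Then $D(t,h)=\beta(x)h$ for $0\le h<\kappa_*\wedge1/\beta(x)$, and $D(t,h)=-\infty$ for $h>1/\beta(x)$.

Part (ii) contains Yang's main theorem. There are two further consequences.

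*The sharp form of (H5).* Suppose $\sigma\equiv0$ and $b^0\in C^\lambda$ with $\lambda\ge1$, where $\lambda=1$ means Lipschitz. Then $\kappa\ge1+\lambda$. So Yang's pure-jump formula holds as soon as $\lambda\ge\sup1/\beta-1$, which saves a full derivative.

This threshold is sharp. For non-integer $\lambda>1$ and small $\varepsilon>0$, take $b^0=1/\Phi'$ with $\Phi(x)=x+\varepsilon\sum_{j\ge1}2^{-(1+\lambda)j}\sin(2^jx)$. The Weierstrass function $\Phi$ has exponent $1+\lambda$ everywhere, and so does its inverse. Since $\varphi^x(s)=\Phi^{-1}(\Phi(x)+s)$, a constant index $\beta<1/(1+\lambda)$ gives $H\le1+\lambda<1/\beta$ everywhere.

*Variable jump rates.* The proof is local, so it also applies on an open state space, up to the exit time from any compact subset. This covers continuous-state branching processes and positive self-similar Markov processes with positive jump index, before they reach $0$ or $\infty$. These are the two classes named in [13, §1.4].

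The next theorem shows how the spectrum changes when (H3) fails. Let $K=\{\sigma=0\}$. For $x\in K$, let $\underline k(x)$ and $\overline k(x)$ be the limits as $\delta\to0$ of the Hausdorff and packing dimensions of $K\cap B(x,\delta)$.

**Theorem 3 (the new branch).** Let $d=1$ and assume (A). Suppose that
$$\nu(x,dy)=a(x)|y|^{-1-\beta(x)}dy\quad\text{on }|y|\le1,$$
where $\beta:\mathbb R\to(0,2)$ is continuous and $a,1/a$ are locally bounded. Almost surely, at every continuity time $t>0$ with $x=X_t\in K$ and $\beta=\beta(x)>1$, and for every $h\in(1/2,1/\beta)$,
$$\beta h-\frac{1-\underline k(x)}{\beta}\ \le\ D(t,h)\ \le\ \beta h-\frac{1-\overline k(x)}{\beta}.$$
The lower bound is asserted when it is positive. If the upper bound is negative, then $D(t,h)=-\infty$.

The bounds coincide at isolated zeros, where $\underline k=\overline k=0$, and for self-similar zero sets.

**Example.** Let $dX=X\,dW+dZ$ and $X_0=0$, where $Z$ is symmetric $\alpha$-stable and $1<\alpha<2$. This equation satisfies all of Yang's hypotheses except (H3). It has continuity times in $(0,1)$ with $X_t=0$, by §6.3. Hence, almost surely,
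$$D((0,1),h)=\begin{cases}\alpha h,&0\le h<1/2,\\ 1,&h=1/2,\\ \alpha h-1/\alpha,&\max(1/2,1/\alpha^2)<h<1/\alpha,\\ -\infty,&1/2<h<1/\alpha^2\ \text{ or }\ h>1/\alpha.\end{cases}$$
For $\alpha<\sqrt2$, the set of exponents taken by the path is disconnected.

**Scope.** The new branch is computed only in the setting of Theorem 3, and its endpoints are not treated. The formula for $H(t)$ holds in the full setting of Theorem 2.

The proofs use only standard stochastic calculus and basic facts about dimension. Almost sure statements are used simultaneously for all rational values of their parameters.

## 3. Increment estimates

In §§3–4 we may assume, by stopping, that the characteristics are bounded. We begin with three simple facts.

First, if $X_s=p(s)+O(|s-t|^h)$, then $\Delta_s=O(|s-t|^h)$. This gives Jaffard's bound
$$H(t)\le J(t).\tag{3.1}$$

Second, apply the Dambis–Dubins–Schwarz theorem to each coordinate of $M$. Since Brownian motion is locally Hölder of every order below $\frac12$, almost surely, for all $t>0$ and $0<\lambda<\frac12$,
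$$\sup_{|s|\le r}|M_{t+s}-M_t|=O\big(Q_t(r)^\lambda\big).\tag{3.2}$$

Third, almost surely, for rational $\gamma$, open $A$ and $h\geq0$,
$$g_\gamma\in L^1_{\rm loc}(A)\ \Longrightarrow\ \dim\{t\in A:J(t)\le h\}\le\gamma h.\tag{3.3}$$
Indeed, on a rational interval the sum $\sum|\Delta_s|^\gamma$ is almost surely finite on the event that $\int g_\gamma$ is finite. For $h'>h$, any $t$ with $J(t)\le h$ lies in infinitely many of the balls $B(s,|\Delta_s|^{1/h'})$, and these balls give the required covers.

Write $r=2^{-n}$, and call the intervals $[jr,(j+3)r]$ *windows*. For $t>0$ and large $n$ there is a window $I$ with $[t-r,t+r]\subset I\subset[t-2r,t+2r]$. We call it the window around $t$. The next lemma is a semimartingale form of estimates in [1, 13].

**Lemma 4.** Let $0<\gamma\le2$, $0<h\le1/\gamma$ and $\ell,T>0$. For each window $I=[u,v]$, let $\xi^I$ be a predictable $\mathbb R^d$-valued process with $|\xi^I|\le1$. Almost surely, for all large $n$, all windows $I\subset[0,T]$ and all $t\in I$,
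$$\Big|\int_u^t\!\!\int_{|y|\le r^h}1_{\{g_\gamma(s)\le\ell\}}\,\xi_s^I\cdot y\ \tilde\mu(ds,dy)\Big|\le nr^h,\qquad\Big|\int_u^t\xi^I_s\cdot dM_s\Big|\le nr^{1/2}.$$

*Proof.* Divide the first martingale by $r^h$ and call the result $N$. Its jumps are at most $1$ in size, and $\langle N\rangle\le3\ell r^{1-\gamma h}\le3\ell$. Since $e^x-1-x\le x^2$ for $|x|\le1$, the processes $\exp(\pm N-\langle N\rangle)$ are supermartingales. Hence $\mathbb P(\sup|N|>n)\le Ce^{-n}$.

The same bound holds for the second martingale divided by $r^{1/2}$. There are $O(2^n)$ windows, so the Borel–Cantelli lemma applies. ∎

**Lemma 5.** Almost surely, the following holds at every continuity time $t>0$. Suppose $g_\gamma$ is bounded near $t$ for a rational $\gamma\in(0,2]$, and $0<h<J(t)\wedge1/\gamma$. Then
$$X_s-X_t=M_s-M_t+1_{\{\gamma<1\}}\int_t^sb_u^0\,du+O(|s-t|^h),$$
where $b^0_u=b_u-\int_{|y|\le1}y\,\nu_u(dy)$.

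*Proof.* Let $g_\gamma\le\ell$ near $t$, and take a rational $h'\in(h,J(t)\wedge1/\gamma)$. For large $n$, the window around $t$ has no jump larger than $r^{h'}$. On that window the jump terms of (1.1) therefore consist of the compensated jumps of size at most $r^{h'}$, minus the integral
$$\int\!\!\int_{r^{h'}<|y|\le1}y\,\nu_u(dy)\,du.$$
The compensated jumps contribute $O(nr^{h'})$ by Lemma 4.

If $\gamma\ge1$, the displayed integral is at most $3\ell r^{1+h'(1-\gamma)}\le3\ell r^{h'}$ in size, and the drift is $O(r)=O(r^{h'})$. If $\gamma<1$, the integral differs from $\iint_{|y|\le1}y\,\nu_u(dy)\,du$ by at most $3\ell r^{h'}$. ∎

**Proof of Theorem 1(a), (b), and the upper bound in (c).** Part (a) follows from (3.1), (3.2) and Lemma 5 with $\gamma=2$. Together with (3.3), it gives the upper bound in (c). It also shows that $\{H<\frac12\}$ has Lebesgue measure zero.

For (b), suppose $H(t)>\frac12$. For some rational $\varepsilon>0$ and all large $n$, the oscillation of $X$ on the window $I=[u,v]$ around $t$ is at most $a=r^{1/2+\varepsilon}$. Apply Lemma 4 with $\gamma=2$, $h=\frac12$ and
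$$\xi_s^I=a^{-1}(X_{s-}-X_u)\,1_{\{|X_{s-}-X_u|\le a\}},\qquad s>u.$$
No jump in $I$ exceeds $r^{1/2}$. The compensator of the larger jumps contributes $O(r^{1/2})$, as in Lemma 5. So $\int_u^v\xi^I\cdot dX=O(nr^{1/2})$, and Itô's formula gives
$$Q_t(r)\le[X]_v-[X]_u=|X_v-X_u|^2-2a\int_u^v\xi^I\cdot dX=O(nr^{1+\varepsilon}).$$
Hence $Q_t(r)=o(r)$, which proves the first assertion of (b). By Lebesgue differentiation, $H(t)=\frac12$ for almost every $t$ with $\sigma_t\neq0$. This proves the second. ∎

## 4. Jumps near an adapted set

The following proposition replaces the Poisson ubiquity theorem of [4] used by Yang. It allows a random jump intensity and a singular random measure, and the measure may depend on the past jumps. The use of energies for limsup sets follows the idea of Persson and Reeve [10]. The conclusion resembles the codimension formulas of [8] for deterministic sets.

**Proposition 6.** Suppose $g_\gamma\le\ell$ identically. Let $0<\theta<\rho\le1$ and $0<h_0<h_1<1/\gamma$. Let $m$ be a random measure on $[0,T]$ such that $m([0,t])$ is adapted and $m([u,v])\le(v-u)^\rho$ for all $u\le v$. Put
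$$\phi_h(s,y)=s^{-\theta}1_{\{s^h/2<|y|\le s^h\}}.$$
Assume that for each rational $h\in(h_0,h_1)$, almost surely,
$$\int_0^1\!\!\int\phi_h(s,y)\,\nu_{u+s}(dy)\,ds=\infty\quad\text{for $m$-a.e. }u.\tag{4.1}$$
Then almost surely on $\{m\ne0\}$, for all $h\in(h_0,h_1)$,
$$\dim\{u\in\operatorname{supp}m:J^+(u)=h\}\ge\rho-\theta.$$

*Proof.* Write $\mathcal E_\lambda(m)=\iint|u-v|^{-\lambda}\,m(du)\,m(dv)$, and fix rationals $0<\lambda'<\lambda<\rho-\theta$. The quantity $\sup_u\int|u-v|^{-\lambda-\theta}\,m(dv)$ is bounded by a deterministic constant. For $\delta<1$ define the open sets
$$U_n(h)=\{u:|\Delta_t|>(t-u)^h/2\text{ for some }t\in(u,u+1/n)\},$$
$$\mathcal B(h,\delta)=\bigcup_{0<|\Delta_t|\le\delta}\big(t-|\Delta_t|^{1/h},\,t\big).$$

**Step 1: random densities.** Fix a rational $h\in(h_0,h_1)$. We show that almost surely there are bounded Borel functions $w_n\ge0$ on $[0,T]$, indexed by an infinite set of integers, such that:

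- (W1) $w_n=0$ outside $U_n(h)$;
- (W2) $w_nm\to m$ weakly;
- (W3) $\sup_n\mathcal E_\lambda(w_nm)<\infty$;
- (W4) $\sup_n\int_{\mathcal B(h,\delta)}(1+w_n)\,dm\to0$ as $\delta\to0$.

The integral in (4.1) can diverge only at $s=0$. So there are deterministic $\varepsilon_n\in(0,1/n)$ for which
$$\hat w_n(u)=1\wedge\int_{\varepsilon_n}^{1/n}\!\!\int\phi_h(s,y)\,\nu_{u+s}(dy)\,ds$$
satisfies $\mathbb E\int(1-\hat w_n)\,dm\le1/n$.

Let $\psi_n^u(t,y)=\phi_h(t-u,y)$ for $\varepsilon_n<t-u<1/n$, up to the time when its accumulated integral against $\nu_t(dy)\,dt$ reaches $1$. Let it be zero otherwise. Its total integral is $\hat w_n(u)$. Set
$$w_n(u)=\sum_t\psi_n^u(t,\Delta_t),\qquad R_n(u)=w_n(u)-\hat w_n(u).$$
Property (W1) is clear. Each $w_n$ is bounded, since only finitely many jumps contribute to it.

The measure $m$ is the image of Lebesgue measure on $[0,m([0,T]))$ under $a\mapsto\tau_a=\inf\{t:m([0,t])>a\}$. Each $\tau_a$ is a stopping time. By Fubini's theorem, conditional estimates at stopping times can therefore be integrated against $m$ and $m\otimes m$.

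If $u$ is a stopping time, then $\psi^u_n$ is bounded and predictable. So $R_n(u)$ is the terminal value of a square-integrable martingale that vanishes up to time $u$. In particular $\mathbb E\int w_n\,dm\le T^\rho$. For stopping times $u<v$,
$$\mathbb E[R_n(u)R_n(v)\mid\mathcal F_v]=\mathbb E\Big[\iint\psi^u_n\psi^v_n\,\nu_t(dy)\,dt\ \Big|\ \mathcal F_v\Big]\le(v-u)^{-\theta}1_{\{v-u<1/n\}}.\tag{4.2}$$
The inequality holds because $\psi_n^u\le(v-u)^{-\theta}$ after time $v$, and $\psi_n^v$ has total integral at most $1$.

By (4.2), $\int fR_n\,dm\to0$ in $L^2(\mathbb P)$ for each continuous $f$. So (W2) holds almost surely along a deterministic subsequence. Since $0\le\hat w_n\le1$, we also have
$$w_n(u)w_n(v)\le R_n(u)R_n(v)+w_n(u)+w_n(v).$$
Together with (4.2), this gives $\sup_n\mathbb E\,\mathcal E_\lambda(w_nm)<\infty$.

Next let $u$ be a stopping time, and let $N(u)$ count the times $t>u$ with $(t-u)^h<|\Delta_t|\le\delta$. Then $N(u)\ge1$ when $u\in\mathcal B(h,\delta)$. The total compensator of this count is at most
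$$\epsilon(\delta)=\int_0^{\delta^{1/h}}\ell s^{-\gamma h}\,ds,$$
which tends to $0$ with $\delta$.

The two increasing processes with terminal values $N(u)$ and $w_n(u)$ have no common jumps. Their compensators are bounded by $\epsilon(\delta)$ and $1$. Integration by parts gives $\mathbb E[N(u)w_n(u)]\le2\epsilon(\delta)$. Hence
$$\mathbb E\int_{\mathcal B(h,\delta)}(1+w_n)\,dm\le3T^\rho\epsilon(\delta).$$

Choose $\delta_j$ with $\epsilon(\delta_j)\le4^{-j}$. By Fatou's lemma, the quantity
$$\mathcal E_\lambda(w_nm)+\sum_j2^j\int_{\mathcal B(h,\delta_j)}(1+w_n)\,dm$$
is almost surely bounded along a further, random, subsequence. This gives (W3) and (W4).

**Step 2: a pathwise construction.** Fix a path with $m\neq0$ for which Step 1 holds at all rational exponents. Let $h\in(h_0,h_1)$ be arbitrary, and choose rationals $q_k\uparrow h$ with $q_1>h_0$. Put $c_0=m([0,T])/2$ and $C_0=\mathcal E_{\lambda'}(m)+1$.

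Starting from $f_0=1$, we construct
$$f_k=f_{k-1}\,\chi_k\,1_{\mathcal B(q_k,\delta_k)^c}.$$
Here $\delta_k>0$, and $\chi_k\ge0$ is continuous with compact support in $U_k(q_k)$. We keep the inequalities
$$\int f_k\,dm>c_0,\qquad\mathcal E_{\lambda'}(f_km)<C_0.\tag{4.3}$$

Suppose $f_{k-1}$ is constructed, and take the densities $w_n$ for the exponent $q_k$. Let $i<k$ and $\delta>0$. Since $q_i\le q_k$, all but finitely many of the intervals of $\mathcal B(q_i,\delta_i)$ that meet $[0,T]$ lie in $\mathcal B(q_k,\delta)$. So outside $\mathcal B(q_k,\delta)$, the function $f_{k-1}$ agrees with a function that has finitely many discontinuities and is bounded independently of $\delta$.

The measure $m$ has no atoms, so (W2) and (W4) give $f_{k-1}w_nm\to f_{k-1}m$ weakly. By (W3), the region $|u-v|<\varepsilon$ contributes $O(\varepsilon^{\lambda-\lambda'})$ to the $\lambda'$-energies, uniformly in $n$. These energies therefore converge as well. So $f_{k-1}w_n$ satisfies (4.3) for some $n\ge k$.

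By (W1), this $w_n$ is a bounded $m$-a.e. limit of non-negative continuous functions with compact support in $U_k(q_k)$. Also $m(\mathcal B(q_k,\delta))\to0$ by (W4). Dominated convergence now lets us choose $\chi_k$, and then $\delta_k$, so that (4.3) holds.

The energy bound also bounds the masses of $f_km$. Any weak limit point is non-zero and has finite $\lambda'$-energy. The supports of $f_km$ are compact and decreasing, so this limit is carried by
$$\operatorname{supp}m\cap\bigcap_k\big(U_k(q_k)\setminus\mathcal B(q_k,\delta_k)\big).$$
This set therefore has dimension at least $\lambda'$.

Membership in every $U_k(q_k)$ gives $J^+\le h$. Avoiding $\mathcal B(q_k,\delta_k)$ gives $J^+\ge q_k$. So $J^+=h$ on this set. Let $\lambda'\uparrow\rho-\theta$. ∎

To control $J^-$ we use the closed optional set
$$\mathcal G(h_1,\delta)=[0,\infty)\setminus\bigcup_{0<|\Delta_s|\le\delta}\big(s,\,s+|\Delta_s|^{1/h_1}\big).$$
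On this set $J^-\ge h_1$. Conversely, every $t$ with $J(t)>h_1$ belongs to it for all small $\delta$. If $\operatorname{supp}m\subset\mathcal G(h_1,\delta)$, then Proposition 6 holds with $J$ in place of $J^+$.

**Corollary 7.** Almost surely, the following holds for every rational $\gamma\in(0,2]$ and every open $A$ on which $g_\gamma$ is bounded. If $\underline\beta(A)>0$ and $0<h<1/\gamma$, then
$$\dim\{t\in A:J(t)=h\}\ge h\,\underline\beta(A).$$

*Proof.* Replacing $X$ by $\int1_{\{g_\gamma\le\ell\}}\,dX$, we may assume $g_\gamma\le\ell$ everywhere. Fix rationals $0<\alpha<\gamma$, $0<h_0<h_1<1/\gamma$ and $\delta\in(0,1)$, and a compact rational interval $I$. Let $m$ be Lebesgue measure restricted to $I\cap\mathcal G(h_1,\delta)\cap\{g_\alpha=\infty\}$. Take $\rho=1$ and $\theta=1-\alpha h_0$.

We check (4.1) pathwise. If it fails, the integral in (4.1) is bounded on a set $S\subset I\cap\{g_\alpha=\infty\}$ of positive measure. Integrating over $S$ gives
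$$\int dt\int\nu_t(dy)\int_0^11_S(t-s)\,\phi_h(s,y)\,ds<\infty.$$
At a density point $t$ of $S$, the innermost integral is at least $c|y|^{(1-\theta)/h}\ge c|y|^\alpha$ for small $|y|$. This contradicts $g_\alpha=\infty$ on $S$.

By (3.3), $J>h_1$ almost everywhere. So if $\alpha<\underline\beta(A)$, then $m\ne0$ for some $I\subset A$ and some $\delta$. Proposition 6 gives the lower bound $\alpha h_0$ for all $h\in(h_0,h_1)$. Let $h_0\uparrow h$ and $\alpha\uparrow\underline\beta(A)$. ∎

Taking $\gamma=2$ and using Theorem 1(a) gives the lower bound in Theorem 1(c) for $h>0$. It also shows that $A$ contains jump times, which settles $h=0$. **Theorem 1 is proved.**

## 5. Proof of Theorem 2

### 5.1. The bound $J\le1/\beta$

Take a rational ball $V$ and rationals $0<\alpha'<\alpha$ such that $\inf_V\nu(\cdot,|y|>a_j)\ge a_j^{-\alpha}$ along some deterministic sequence $a_j\le2^{-j}$. Divide time into intervals of length $a_j^{\alpha'}$.

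If a counting process $N$ has continuous compensator $\hat N$, then $1_{\{N=0\}}e^{\hat N}$ is a supermartingale. So the probability that $X$ stays in $V$ on a given interval and has no jump larger than $a_j$ there is at most $\exp(-a_j^{\alpha'-\alpha})$. By Borel–Cantelli, for large $j$ this happens for no interval in $[0,T]$.

Hence $J(t)\le1/\alpha'$ at every continuity time with $X_t\in V$. By (B), $J(t)\le1/\beta(X_t)$.

By (B) again, $g_\gamma$ is bounded while $X$ is near $x$, if $\gamma>\beta(x)$ or $\gamma=2$. So Lemma 5 applies to every $h<J(t)$. We can take $\gamma<1$ when $\beta(X_t)<1$, and $\gamma\geq1$ otherwise.

### 5.2. The drift cannot cancel the Brownian integral

When $\sigma$ vanishes, the drift and the Brownian integral can have the same exponent. The next two lemmas exclude cancellation between them.

**Lemma 8.** There is a universal $c>0$ with the following property. Let $N$ be a real continuous local martingale, $\psi$ a deterministic continuous function, $a>0$ and $k\in\mathbb N$. Then
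$$\mathbb P\big(\operatorname{osc}_{[u,v]}(N-\psi)\le a,\ \langle N\rangle_v-\langle N\rangle_u\ge ka^2\big)\le(1-c)^k.$$

*Proof.* After time $v$, continue $N$ by an independent Brownian motion and continue $\psi$ with slope $1$. Let $T_i$ be the first time at which $\langle N\rangle-\langle N\rangle_u$ reaches $ia^2$, with $T_0=u$. Let $S_i$ be the first time after $T_i$ at which $|\psi-\psi(T_i)|=2a$, and let $e_i$ be the sign of this increment. Both are $\mathcal F_{T_i}$-measurable.

Let $\Gamma_i\in\mathcal F_{T_{i+1}}$ be the event that $e_i(N-N_{T_i})$ reaches $-4a$ at some time $s\in[T_i,T_{i+1}]$ before reaching $a$. By time change and scaling, $\mathbb P(\Gamma_i\mid\mathcal F_{T_i})$ is a universal constant $c>0$.

On the event in the lemma, no $\Gamma_i$ with $i<k$ occurs. Indeed, if $s\le S_i$, the oscillation bound gives $e_i(N_s-N_{T_i})\ge-3a$. If $s>S_i$, it gives $e_i(N_{S_i}-N_{T_i})\ge a$. Both contradict $\Gamma_i$. Successive conditioning finishes the proof. ∎

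**Lemma 9.** Almost surely, at every continuity time $t>0$ with $\beta(X_t)<1$, we have $Q_t(r)=O(r^{2h})$ for all $h<H(t)$.

*Proof.* Fix a closed rational ball in $\{\beta<1\}$, and extend $b^0$ from it to a Lipschitz function $\bar b$ on $\mathbb R^d$. Fix $R,T\in\mathbb N$ and rationals $0<h<h'$. For a polynomial $p$ whose degree and coefficients are bounded by $R$, put
$$\psi_p(s)=p(s)-\int_0^s\bar b(p(u))\,du,\qquad s\le T.$$

The map $p\mapsto\psi_p$ is Lipschitz for the uniform norm. So this family has a deterministic $r^{h'}$-net with at most $Cr^{-C}$ elements. Apply Lemma 8 to each coordinate of $M$, each window and each element of the net, with $a=3r^{h'}$ and $k=\lfloor r^{2(h-h')}/9\rfloor$. By Borel–Cantelli, almost surely, for large $n$, all windows $I\subset[0,T]$ and all such $p$,
$$\operatorname{osc}_I(M-\psi_p)\le r^{h'}\ \Longrightarrow\ \int_I|\sigma_s|^2ds\le d\,r^{2h}.\tag{5.1}$$

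Now suppose $X_t$ is interior to the ball and $h'<h''<H(t)$. Then $X_s=p(s)+O(|s-t|^{h''})$ for some polynomial $p$. By (3.1) we have $h''<J(t)$. Lemma 5 and the Lipschitz property of $\bar b$ give
$$M_s-M_t=\psi_p(s)-\psi_p(t)+O(|s-t|^{h''}).$$
Apply (5.1), with $R$ and $T$ large enough, to the windows around $t$. ∎

### 5.3. The exponent

Fix a continuity time $t>0$ and put $x=X_t$. If $\sigma(x)\ne0$, then (i) follows from Theorem 1(a) and (b).

Suppose $\sigma(x)=0$. Write $H,J$ for their values at $t$, write $\kappa_i=\kappa_i(x)$, and put
$$\Theta(r)=\sup_{|s|\le r}|X_{t+s}-\varphi^x(s)|,\qquad\Sigma(r)=\Big(\int_{-r}^r|\sigma(\varphi^x(s))|^2ds\Big)^{1/2}.$$
Since $\sigma$ is locally Lipschitz,
$$\big|Q_t(r)^{1/2}-\Sigma(r)\big|\le Cr^{1/2}\Theta(r).\tag{5.2}$$

Let $0<h<J\wedge\kappa_2$ and $0<\lambda<\frac12$. Lemma 5, the equation for $\varphi^x$, (3.2) and (5.2) give
$$\Theta\le Cr\Theta+Cr^h+C(r^{2h}+r\Theta^2)^\lambda.$$
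Hence $\Theta=O(r^{2h\lambda}+r^{\lambda/(1-2\lambda)})$. Letting $\lambda\uparrow\frac12$, we get
$$\Theta(r)=O(r^h)\quad\text{for every }h<J\wedge\kappa_2.\tag{5.3}$$
Therefore $H\ge J\wedge\kappa_1\wedge\kappa_2$.

For the converse, (3.1) gives $H\le J$. Suppose $\kappa_2<H$. Then $\kappa_2$ is finite, so $\beta(x)<1$. Lemma 9, (5.2) and (5.3) give $\kappa_2\ge H\wedge(\kappa_2+\frac12)$, a contradiction. So $H\le J\wedge\kappa_2$.

Finally, (5.3) gives $\kappa_1\ge H\wedge J\wedge\kappa_2=H$. This proves (i). Note that (C) was not used at times with $\beta(X_t)\ge1$.

### 5.4. The spectrum

By (B), right-continuity and compactness, $\underline\beta(A)=\overline\beta(A)=\sup_{s\in A}\beta(X_s)$ for every open $A$. So the three assertions of (ii) follow from Theorem 1(c), Theorem 1(b) and part (i), respectively.

For (iii), let $0<h<\kappa_*\wedge1/\beta(x)$. At continuity times near $t$, part (i) shows that $H=h$ exactly when $J=h$. Now apply Corollary 7 and (3.3). The case $h=0$ is in (ii), and the case $h>1/\beta(x)$ follows from §5.1 and the continuity of $\beta$. ∎

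## 6. Proof of Theorem 3

For a stable process, the preimage of a set of dimension $k$ has dimension $1-(1-k)/\beta$; see Hawkes [6] and Song–Xiao–Yang [11]. We prove the corresponding lower bound for $X$ and then apply Proposition 6 to this preimage. The upper bound needs a separate estimate of where the large jumps land.

We first work with a *local model*. This is a real Itô semimartingale with bounded characteristics, together with a non-empty compact set $K$, such that
$$|\sigma_t|\le C\operatorname{dist}(X_{t-},K),\qquad\nu_t(dy)=a_t|y|^{-1-\beta_t}dy\ \text{ on }|y|\le1.$$
We require $1/C\le a_t\le C$ and $\alpha_-\le\beta_t\le\alpha_+$, where $1<\alpha_-<\alpha_+<2$.

Put $\eta=2(\alpha_+-\alpha_-)$. Both $\alpha_\pm$ will tend to one point of $(1,2)$, so we may assume $\eta$ is small. The constants below are deterministic. They do not depend on $z\in K$, on stopping times, or on scales.

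### 6.1. Three estimates

Let $\mathcal L_t$ be the operator in Itô's formula, and put
$$\mathcal A_\beta f(x)=\int_0^\infty\big(f(x+y)+f(x-y)-2f(x)\big)\,y^{-1-\beta}dy.$$
For bounded $f$ that is $C^2$ near $x=X_{t-}$,
$$\mathcal L_tf(x)=a_t\mathcal A_{\beta_t}f(x)+O\big(\|f\|_\infty+|f'(x)|+\operatorname{dist}(x,K)^2|f''(x)|\big).\tag{6.1}$$

We use two families of test functions. The first is $f_\varepsilon(x)=\varepsilon^2/(\varepsilon^2+x^2)$. The semigroup property of the Cauchy density gives
$$f_\varepsilon*f_\lambda=\frac{\pi\varepsilon\lambda}{\varepsilon+\lambda}f_{\varepsilon+\lambda}.\tag{6.2}$$
For $\beta\in[\alpha_-,\alpha_+]$ we have
$$|\mathcal A_\beta f_\varepsilon|\le C\varepsilon^{-\beta}f_\varepsilon,\qquad|f_\varepsilon'|\le f_\varepsilon/\varepsilon,\qquad x^2|f_\varepsilon''(x)|\le Cf_\varepsilon(x).\tag{6.3}$$
For the first bound, scale to $\varepsilon=1$. Use Taylor's formula for $y\le1$. For $y>1$, use $y^{-1-\beta}\le2f_1(y)$ and (6.2).

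The second family is $|x|^p$ with $0<p<\beta$. By scaling, $\mathcal A_\beta|x|^p=c(\beta,p)|x|^{p-\beta}$ for $x\neq0$. Substituting $u\mapsto1/u$ on $|u|>1$ gives
$$c(\beta,p)=\mathrm{p.v.}\!\int\frac{|u|^p-1}{|u-1|^{1+\beta}}\,du=\int_{-1}^1\frac{(1-|u|^p)(|u|^{\beta-1-p}-1)}{(1-u)^{1+\beta}}\,du.$$
So $c$ is continuous and has the sign of $p-(\beta-1)$.

From now on put $p=\alpha_--1-\eta>0$.

**Lemma 10.** Let $z\in K$, let $\tau$ be a stopping time, and let $0<u\le1$. The following hold, the conditional bounds being on $\{\tau<\infty\}$.

(a) If $X_\tau\in K$ and $0<\varepsilon\le1$, then $\mathbb P(\sup_{[\tau,\tau+u]}|X-X_\tau|\ge\varepsilon\mid\mathcal F_\tau)\le Cu\varepsilon^{-\alpha_+}$.

(b) $\mathbb E\int_0^Tf_\varepsilon(X_t-z)\,dt\le C_T\,\varepsilon^{1-\eta}$ for every $\varepsilon>0$.

(c) $\mathbb P(X\text{ does not visit }z\text{ in }[\tau,\tau+u]\mid\mathcal F_\tau)\le C(|X_\tau-z|^p\wedge1)\,u^{-p/\alpha_-}$.

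*Proof.* (a) By (6.1) and (6.3), $|\mathcal L_tf_\varepsilon(\cdot-X_\tau)|\le C\varepsilon^{-\alpha_+}$. Also $1-f_\varepsilon\ge\frac12$ outside $(-\varepsilon,\varepsilon)$. Apply Itô's formula and optional stopping.

(b) Let $p'=\alpha_--1+\eta$, so that $\alpha_+-1<p'<1$. Let $v_\delta=|\cdot|^{p'}*\chi_\delta$, where $\chi_\delta$ is a standard mollifier supported in $[-\delta,\delta]$.

The integral defining $\mathcal A_\beta|x|^{p'}$ converges absolutely, with the locally integrable bound $C|x|^{p'-\beta}$. So Fubini's theorem gives
$$\mathcal A_\beta v_\delta(x)=c(\beta,p')\,\big(|\cdot|^{p'-\beta}*\chi_\delta\big)(x)\ge c(\delta+|x|)^{p'-\beta}.$$
We also have $|v_\delta^{(j)}(x)|\le C(\delta+|x|)^{p'-j}$ for $j=1,2$.

Multiply $v_\delta$ by a fixed smooth cutoff equal to $1$ on $[-2,2]$, translate by $z$, and call the result $f$. Since $\alpha_->1$, the errors in (6.1) are of lower order near $z$. Away from $z$ all terms are bounded. Hence
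$$\mathcal L_tf(x)\ge c(\delta+|x-z|)^{-1+\eta}-C.$$
Itô's formula and $\delta\to0$ give $\mathbb E\int_0^T|X_t-z|^{-1+\eta}dt\le C_T$. Finally, $f_\varepsilon(x)\le(\varepsilon/|x|)^{1-\eta}$.

(c) Let $f(x)=|x-z|^p\wedge1$. Since $p<\alpha_--1$, (6.1) gives a constant $R_0\in(0,\frac12)$ such that
$$\mathcal L_tf(x)\le-c|x-z|^{p-\alpha_-}\quad\text{for }0<|x-z|\le R_0.$$
Put $R=R_0u^{1/\alpha_-}$, and let $S$ be the first exit time after $\tau$ from $\{\delta<|x-z|<R\}$. Itô's formula gives
$$\mathbb E\big[f(X_{S\wedge(\tau+u)})+cR^{p-\alpha_-}\big((S-\tau)\wedge u\big)\ \big|\ \mathcal F_\tau\big]\le f(X_\tau).$$
So the conditional probability of not coming within distance $\delta$ of $z$ by time $\tau+u$ is at most
$$Cf(X_\tau)\big(R^{-p}+R^{\alpha_--p}/u\big)\le Cf(X_\tau)\,u^{-p/\alpha_-}.$$
Let $\delta\to0$. The entrance times into $[z-\delta,z+\delta]$ increase. By quasi-left-continuity, $X$ equals $z$ at their limit whenever that limit is finite. ∎

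### 6.2. The upper bound

Put
$$e(k,h)=\alpha_+h-\frac{1-k-\eta}{\alpha_+}.$$

**Lemma 11.** Let $k\ge0$ and $h>0$. Let $K'\subset K$ be closed, and suppose its $\varepsilon$-separated subsets have at most $C\varepsilon^{-k}$ points for $\varepsilon\le1$. Almost surely, the set $\{t:X_t\in K',\ J(t)<h\}$ has dimension at most $e(k,h)$. It is empty if $e(k,h)<0$.

*Proof.* Fix $T$. Put $r=2^{-n}$, $\varepsilon=r^{1/\alpha_+}$ and $\lambda=r^h$. Call a jump *large* if its size lies in $(\lambda,1]$. We count the large jumps within time $r$ of a visit to $K'$ made by time $T$.

Let $F(x)=r+\sum_zf_\varepsilon(x-z)$, summed over a maximal $\varepsilon$-separated subset of $K'$. Then $r\le F\le C$, and $F\ge\frac12$ on $K'$. By (6.1) and (6.3), $\mathcal L_tF\le CF/r$. So $e^{-Ct/r}F(X_t)$ is a supermartingale, and for every stopping time $\tau$,
$$\mathbb P(X\text{ visits }K'\text{ in }[\tau,\tau+r]\mid\mathcal F_\tau)\le CF(X_\tau).\tag{6.4}$$

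*Jumps before a visit.* On $\lambda<|y|\le1$ the density of $\nu_t$ is at most $C\lambda^{-1-\alpha_+}f_\lambda(y)$. Apply (6.4) at each large jump, and then the compensation formula. The expected number of large jumps followed by a visit within time $r$ is at most
$$C\lambda^{-1-\alpha_+}\,\mathbb E\int_0^T(F*f_\lambda)(X_t)\,dt\le C\lambda^{-\alpha_+}\varepsilon^{1-k-\eta}.$$
The inequality uses (6.2), Lemma 10(b) and $r\le\varepsilon$.

*Jumps after a visit.* Let $\tau_0$ be the first visit to $K'$, and let $\tau_{i+1}$ be the first visit at or after $\tau_i+r$. The intervals $(\tau_i-r,\tau_i]$, $i\ge1$, are disjoint, and each of their points is followed by a visit within time $r$. By (6.4) and Lemma 10(b),
$$\mathbb E\,\#\{i:\tau_i\le T\}\le1+\frac Cr\,\mathbb E\int_0^TF(X_t)\,dt\le\frac Cr\,\varepsilon^{1-k-\eta}.$$
Each jump in question lies in some $(\tau_i,\tau_i+2r]$. Given $\mathcal F_{\tau_i}$, this interval contains on average at most $Cr\lambda^{-\alpha_+}$ large jumps.

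Both expected counts are therefore at most $Cr^{-e(k,h)}$. If $t\le T$, $X_t\in K'$ and $J(t)<h$, then $t$ lies within distance $r$ of a counted jump for infinitely many $n$. The resulting covers give the dimension bound. If $e(k,h)<0$, the counts vanish for all large $n$, so the set is empty. ∎

### 6.3. Level sets

Put
$$\rho_1=\frac p{\alpha_+},\quad\rho_2=\frac p{\alpha_-},\quad\zeta=\sqrt{\rho_2-\rho_1},\quad\rho_0=\rho_1-2\zeta,\quad\rho_*=\frac{\rho_0}{1+\zeta}.$$
As $\alpha_\pm\to\alpha$, we have $\rho_*\to1-1/\alpha$. So we may assume $\rho_*>0$.

**Lemma 12.** Let $z\in K$ and let $\tau$ be a stopping time. Almost surely on $\{\tau<\infty,\ X_\tau=z\}$, for every $u>0$,
$$\dim\{t\in[\tau,\tau+u]:X_t=z\}\ge\rho_*.$$

*Proof.* Let $0<r<1$ and $s=r^{1+\zeta}$. Put $\tau_0=\tau$, and let $\tau_{i+1}$ be the first visit to $z$ at or after $\tau_i+s$. We work on $\{\tau_i<\infty\}$.

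Integrating Lemma 10(a) gives $\mathbb E[\,|X_{\tau_i+s}-z|^p\wedge1\mid\mathcal F_{\tau_i}]\le Cs^{\rho_1}$. By Lemma 10(c),
$$\mathbb E[(\tau_{i+1}-\tau_i)\wedge r\mid\mathcal F_{\tau_i}]\le s+C\int_0^rs^{\rho_1}v^{-\rho_2}\,dv\le Cs^{\rho_1}r^{1-\rho_2}.$$
With $N=\lceil(r/s)^{\rho_0}\rceil$, Markov's inequality gives
$$\mathbb P(\tau_N>\tau+r\mid\mathcal F_\tau)\le CNs^{\rho_1}r^{-\rho_2}\le Cr^{\zeta^2}.$$

Say that $[\tau,\tau+r]$ *fails* if $\tau_N>\tau+r$. Its *children* are the intervals $[\tau_i,\tau_i+s]$ for $0\le i<N$. If it does not fail, its children are non-overlapping subintervals of it. Each child starts at a stopping time at which $X=z$.

Iterate the construction with lengths $r_{j+1}=r_j^{1+\zeta}$. This gives a tree with deterministic branching numbers, and we give its rays the uniform probability measure. The expected measure of the rays that pass through a failed interval is at most $C\sum_jr_j^{\zeta^2}$. This tends to $0$ with $r_0$. So with probability tending to $1$, the remaining rays have positive measure.

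Map each remaining ray to its limit point $t$, which satisfies $X_t=z$ or $X_{t-}=z$. A node of generation $j$ has mass at most $(r_j/r_0)^{\rho_0}$. An interval of length $l\in(r_{j+1},r_j]$ meets at most three surviving intervals of generation $j$. Its image mass is thus at most $3r_0^{-\rho_0}l^{\rho_*}$.

Apply the mass distribution principle, discard the countably many jump times, and let $r_0\to0$. ∎

### 6.4. The lower bound

**Lemma 13.** Let $0\le k\le1$, and let $\Lambda\ne0$ be a deterministic finite measure on $K$ with $\Lambda(B(x,\varepsilon))\le C\varepsilon^k$ for all $x$ and $\varepsilon$. Let $\tau$ be the first visit to $\operatorname{supp}\Lambda$. Suppose $0<h_0<h_1$ and
$$e(0,h_1)<\rho_*,\qquad d_0:=\rho_*+\frac k{\alpha_+}-1+\alpha_-h_0>0.$$
Almost surely on $\{\tau<T\}$, for all $h\in(h_0,h_1)$,
$$\dim\{t\le T:X_t\in K,\ J(t)=h\}\ge d_0.$$

*Proof.* Let $Y=\{t\le T:X_t\in K,\ J(t)>h_1\}$ and $Y_z=\{t\in Y:X_t=z\}$.

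**Step 1: many fibres are large.** Fix $z\in K$. Apply Lemma 12 at the first visit to $z$. Apply Lemma 11 with $K'=\{z\}$ and an exponent slightly above $h_1$. Together they show that $\dim Y_z\ge\rho_*$ almost surely on the event that $z$ is visited before $T$.

By Fubini's theorem, almost surely this implication holds for $\Lambda$-a.e. $z$. The dimension condition is universally measurable in the pair (path, $z$), by Frostman's lemma.

By Lemma 10(c), the expected $\Lambda$-proportion of $B(X_\tau,\delta)$ that is not visited during $[\tau,\tau+u]$ is at most $C\delta^pu^{-\rho_2}$. Let $\delta\to0$, for each rational $u\in(0,1]$. Almost surely on $\{\tau<T\}$, the points visited before $T$ therefore have positive $\Lambda$-measure. Hence
$$\Lambda\{z:\dim Y_z\ge\rho_*\}>0.\tag{6.5}$$

**Step 2: slicing.** We use a standard stopping-time covering argument. Let $I$ be a dyadic interval of length $r=2^{-n}$, and put $\varepsilon=C'r^{1/\alpha_+}$. Mark the first visit to $K$ in $I$. After each marked visit, mark the next visit to $K$ at distance at least $\varepsilon$ from the last marked position.

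If $C'$ is large, Lemma 10(a) shows that each further mark falls in $I$ with conditional probability at most $\frac14$. By Borel–Cantelli, for large $n$ and all $I\subset[0,T+1]$, the set $X(I)\cap K$ lies in a union $V_I$ of at most $n$ balls of radius $\varepsilon$. In particular $\Lambda(V_I)\le Cnr^{k/\alpha_+}$.

Suppose $\dim Y<\lambda+k/\alpha_+$ for some $\lambda\in(0,\rho_*)$. Then $Y$ has dyadic covers $\mathcal I_j$, with mesh tending to zero, such that
$$\sum_{I\in\mathcal I_j}|I|^\lambda\Lambda(V_I)\le2^{-j}.$$
For $\Lambda$-a.e. $z$ it follows that $\sum_{I\in\mathcal I_j}|I|^\lambda1_{V_I}(z)\to0$. So $\dim Y_z\le\lambda$ for these $z$, contradicting (6.5). Therefore
$$\dim Y\ge\rho_*+k/\alpha_+.\tag{6.6}$$

**Step 3: an adapted Frostman measure.** We have $\rho_*+1/\alpha_+<1$. So the hypothesis $e(0,h_1)<\rho_*$ gives $\alpha_+h_1<1$. Choose $\gamma\in(\alpha_+,2)$ with $\gamma h_1<1$; then $g_\gamma$ is bounded. Put $\theta=1-\alpha_-h_0$, and take a rational $\rho\in(\theta,\rho_*+k/\alpha_+)$.

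For rational $\delta\in(0,1)$, consider the compact optional set
$$S_\delta=\mathcal G(h_1,\delta)\cap\{t\le T:X_t\in K\text{ or }X_{t-}\in K\}.$$
Let $L_t=\mathcal H^\rho_\infty(S_\delta\cap[0,t])$, where $\mathcal H_\infty^\rho$ is Hausdorff content.

The content of a compact set can be computed with finite covers by rational open intervals. So $L$ is adapted, by the début theorem. By subadditivity, $0\le L_v-L_u\le(v-u)^\rho$ for $u\le v$. The measure $m=dL$ is supported in $S_\delta$. Since $Y\subset\bigcup_\delta S_\delta$, (6.6) gives $m\ne0$ for some $\delta$.

For $h\ge h_0$, the integral in (4.1) is at least $c\int_0^1s^{-\theta-\alpha_-h}\,ds=\infty$ at every $u$. Proposition 6 now gives the lower bound $\rho-\theta>0$. It holds with $J$ in place of $J^+$, because $S_\delta\subset\mathcal G(h_1,\delta)$. Discard the jump times and let $\rho\uparrow\rho_*+k/\alpha_+$. ∎

### 6.5. Conclusion

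Return to the process of Theorem 3, with $K=\{\sigma=0\}$. It satisfies (B).

Take a rational $q\ge0$, a bounded rational open interval $V$ meeting $K$, and rationals $1<\alpha_-<\alpha_+<2$ with $\beta(\overline V)\subset[\alpha_-,\alpha_+]$. Run $X$ from time $q$ until it leaves $V$. Then continue it with the increments of an independent symmetric $\alpha_+$-stable process. Since $\sigma$ is Lipschitz on $\overline V$, this is a local model with compact set $K\cap\overline V$.

For each rational $k\in[0,1]$, consider the rational open intervals $U$ for which $K\cap\overline V\cap U$ carries a probability measure satisfying the growth bound of Lemma 13. Choose one such measure for each $U$. Let $\Lambda_k$ be their sum, with positive weights small enough to preserve the bound. By Frostman's lemma, $\operatorname{supp}\Lambda_k$ contains every $x\in K\cap V$ with $\underline k(x)>k$. For $k=0$ it contains all of $K\cap V$.

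There are only countably many such choices. So we may fix a path on which all the conclusions above hold for all of them. Let $t$, $x$, $\beta$ and $h$ be as in Theorem 3. Choose $V\ni x$ small and $\alpha_\pm$ close to $\beta$. Then choose an arbitrarily short rational interval $(q,q+T)\ni t$ such that $X$ stays in $V$ on a neighbourhood of its closure.

On this interval, §5.3 gives $H(s)\le\frac12$ when $X_s\notin K$. It gives $H(s)=J(s)$ at continuity times with $X_s\in K$. Since $h>\frac12$, the set $\{H=h\}$ there consists exactly of the continuity times with $X_s\in K$ and $J(s)=h$.

*Upper bound.* Let $k>\overline k(x)$ be rational. For small $V$, the set $K\cap\overline V$ has packing dimension less than $k$. It is then a deterministic countable union of closed sets of upper box dimension less than $k$. Lemma 11 gives $D(t,h)\le e(k,h')$ for every rational $h'>h$, with value $-\infty$ if $e(k,h')<0$. Let $h'\downarrow h$, $k\downarrow\overline k(x)$ and $\alpha_\pm\to\beta$.

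*Lower bound.* Suppose $\beta h-(1-\underline k(x))/\beta>0$. Take a rational $k<\underline k(x)$ close to $\underline k(x)$, or $k=0$ if $\underline k(x)=0$. Take rationals $h_0<h<h_1<1/\beta$ with $h_0$ close to $h$. As $\alpha_\pm\to\beta$,
$$e(0,h_1)-\rho_*\to\beta h_1-1<0,\qquad d_0\to\beta h_0-\frac{1-k}\beta>0.$$
The local model visits $x\in\operatorname{supp}\Lambda_k$ at time $t-q<T$. So Lemma 13 applies and gives $D(t,h)\ge d_0$. Let $\alpha_\pm\to\beta$, $h_0\uparrow h$ and $k\to\underline k(x)$. ∎
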